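\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\oddg}{oddg}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\od}{od}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{On the oddgirth and the least eigenvalues of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analogue of Serre's theorem states that a $k$-regular graph with no odd
cycles of length at most $g(\epsilon,k)$ has a positive proportion of its
eigenvalues below $-(2-\epsilon)\sqrt{k-1}$. It is known that
$g=O(\epsilon^{-1/2})$ suffices, while the known examples force only
$g=\Omega(\log(1/\epsilon))$. We prove that the true order is polynomial:
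there is an absolute constant $C$ such that, for all $k\geq 3$ and $g\geq 1$,
there are arbitrarily large connected $k$-regular graphs with no odd cycles
of length at most $g$ and with least eigenvalue at least
$-2\sqrt{k-1}+(kg)^{-C}$. Thus, up to the value of the exponent, the
Alon--Boppana error term for the least eigenvalue is attained in every degree.
\end{abstract}

\section{Preliminaries}

Our graphs are simple, and finite unless we say otherwise. We write $|X|$ for
the order of a graph $X$, $\mu_1(X)$ for its least adjacency eigenvalue, and
$\oddg(X)$ for its \emph{oddgirth}, the length of a shortest odd cycle. The
\emph{rank} of a connected graph with $v$ vertices and $e$ edges is $e-v+1$.
Throughout the paper $k\geq 3$ and
\[
q=k-1,\qquad u=\frac{1}{\sqrt q},\qquad \kappa=1-\frac1q,\qquad
\alpha=\frac{u}{1-u^2}.
\]

Consider a graph of maximum degree at most $k$, with adjacency matrix $A$ and
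degree matrix $D$. Put $L=D-A$ and $S=kI-D$. We say that a vertex $y$ has
$S(y,y)$ \emph{stubs}. A walk is \emph{reduced} if it never follows an edge by
the reverse of that edge; the first and last edges of a closed walk are not
compared. Let $A_t$ be the matrix counting reduced walks of length $t$, and
let $\Delta(x)=I-xA+x^2(D-I)$. Since $A_2=A^2-D$ and
$A_{t+1}=AA_t-(D-I)A_{t-1}$ for $t\geq2$, we have for $T\geq 1$
\begin{equation}\label{ihara}
\Delta(x)\sum_{t=0}^{T}x^tA_t=(1-x^2)I-x^{T+1}A_{T+1}+x^{T+2}(D-I)A_T .
\end{equation}
Two values of $\Delta$ will be important:
\begin{equation}\label{values}
M:=u^{-1}\Delta(-u)=2\sqrt q\,I+A-uS,\qquad
q\Delta(1/q)=L+\kappa S=kI-A-S/q .
\end{equation}

A \emph{random $N$-lift} of a graph replaces each vertex by a fibre of $N$
vertices and each edge by an independent uniform perfect matching between two
fibres. A function on a lift is \emph{old} if it is constant on each fibre and
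\emph{new} if it sums to zero on each fibre. All the matrices above preserve
both kinds of functions.

We use two results on random permutations. In both, permutation matrices are
restricted to the vectors with sum zero. The first is a weak form of a theorem
of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}.

\begin{thm}\label{cgtv}
Let $Q$ be a self-adjoint polynomial of degree at most $2$ in $d\geq2$ unitary
variables and their inverses, with $n\times n$ matrix coefficients, and
suppose that $\|Q\|\leq K$ under every unitary substitution, where $K\geq1$.
Obtain $Q_N$ by substituting independent uniform $N\times N$ permutation
matrices, and $Q_\infty$ by substituting the generators of the free group in
its regular representation. For $0<\delta\leq1$, the probability that
$\|Q_N\|>\|Q_\infty\|+\delta$ is at most $(dnK/\delta)^{O(1)}/N$.
\end{thm}

The second is due to Bordenave and Collins \cite{BC}.

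\begin{thm}\label{bc}
Let $a_0,\dots,a_d$ be real symmetric matrices of the same order, $d\geq3$.
Let $\pi_1,\dots,\pi_d$ be independent uniform perfect matchings on $n$
points, and let $s_1,\dots,s_d$ be the generators of the free product of $d$
groups of order $2$ in its regular representation. As $n\to\infty$ through
even values, the Hausdorff distance between the spectra of
$a_0\otimes I+\sum_j a_j\otimes\pi_j$ and $a_0\otimes I+\sum_j a_j\otimes s_j$
tends to $0$ in probability.
\end{thm}

\section{A polynomial lower bound for the least eigenvalue}

Li \cite{Li} proved that $\limsup\mu_1(X_i)\leq-2\sqrt{k-1}$ for $k$-regular
graphs $X_i$ whose oddgirth tends to infinity. Cioab\u{a} \cite{Ci}
strengthened this to an analogue of Serre's theorem: once the oddgirth exceeds
some $g(\epsilon,k)$, a positive proportion of the eigenvalues are at most
$-(2-\epsilon)\sqrt{k-1}$. The method of Friedman \cite{Fri} and Nilli
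\cite{Nilli}, as applied by Mohar \cite{Mohar}, shows that $\oddg(X)>g$
implies $\mu_1(X)\leq-(2-O(g^{-2}))\sqrt{k-1}$. Our main result is that an
error term which is polynomial in $g$ cannot be avoided.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. For all
$k\geq3$ and $g\geq1$, there are arbitrarily large connected $k$-regular
graphs $X$ with $\oddg(X)>g$ and
\[
\mu_1(X)\geq-2\sqrt{k-1}+(kg)^{-C}.
\]
\end{thm}

Odd cycles raise the bottom of the spectrum and even cycles lower it, but a
cycle of length $t$ carries a weight of only $q^{-t/2}$. We therefore need
almost $q^{t/2}$ odd cycles of some length $t>g$ through a typical vertex, no
short odd cycles, and even cycles of much smaller total weight. We obtain
these in an exponentially large abelian cover of a random lift of polynomial
degree $N$. The odd cycles go twice around a closed walk, and the second turn
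cancels the displacement of the first. Their total weight is about $1/N$,
while that of the even cycles is about $1/N^2$. This is a combinatorial
version of coherent backscattering \cite{AAS}, the effect behind the $1/N$
correction for real symmetric random matrices.

The first lemma turns such an imbalance into a regular graph. Its hypothesis
is an inequality form of the Green function equations on a periodic tree
(see Aomoto \cite{Ao}).

\begin{lem}\label{glue}
Let $P$ be a connected graph of maximum degree at most $k$, with $d\geq3$
stubs and $\oddg(P)>g$. Suppose that $\lambda\in\mathbb R$ and numbers
$v_y\in(0,1)$ are such that
\[
M'=\lambda I+A-\sum_y S(y,y)\,v_y\,e_ye_y^{\top}
\]
is positive definite and $(M')^{-1}(y,y)\leq v_y/(1-v_y^2)$ for each vertex
$y$ with a stub. Then for each $\delta>0$ there are arbitrarily large
connected $k$-regular graphs $X$ with $\oddg(X)>g$ and
$\mu_1(X)\geq-\lambda-\delta$.
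\end{lem}

\begin{proof}
Let the stubs lie at $y_1,\dots,y_d$. Take $n$ copies of $P$ and random
perfect matchings $\pi_1,\dots,\pi_d$ of the copies, and join $y_j$ in each
copy to $y_j$ in its $\pi_j$-partner. The resulting adjacency matrix is
$A\otimes I+\sum_je_{y_j}e_{y_j}^{\top}\otimes\pi_j$. On functions that are the
same in all copies it acts as $A+S$, and $A+S\succeq-\lambda I$.

Replacing $\pi_j$ by $s_j$ gives an infinite graph in which the copies of $P$
are arranged in a $d$-regular tree. Root this tree. If an edge joins the
vertex $y$ of a parent copy to the corresponding vertex $y'$ of a child copy,
use
\[
2f(y)f(y')\geq-v_yf(y)^2-v_y^{-1}f(y')^2 .
\]
The quadratic form of the adjacency operator plus $\lambda I$ is then bounded
below by a sum, over the copies, of forms $M'$ or
$M'-(v_y^{-1}-v_y)e_ye_y^{\top}$. These are positive semidefinite because
$(v_y^{-1}-v_y)(M')^{-1}(y,y)\leq1$. By Theorem \ref{bc}, the finite graph has
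least eigenvalue at least $-\lambda-\delta$ with probability tending to $1$.

Fix $r>g+2$. With probability bounded away from $0$, the union of the
matchings has girth greater than $r$ (see \cite{Wo}). In that case our graph
is simple and $k$-regular, its cycles of length at most $r$ lie inside copies
of $P$, and each of its components contains more than $r$ copies. Let $X$ be
one of the components.
\end{proof}

\section{A graph with many long odd cycles}

Let $B$ be a large absolute constant, to be fixed in Section 4. Let
$\ell\geq k$ be an even integer that is sufficiently large in terms of $B$,
and put
\[
N=\ell^{B},\qquad T=\ell^{7},\qquad z=u(1+\ell^{-6}).
\]
Note that $(u/z)^T\leq e^{-\ell/2}$. All implied constants are absolute and do
not depend on $B$. A quantity is \emph{negligible} if its absolute value is at
most $N^{-5}$.

Let $R_n$ consist of $2n$ cliques $Q_1,\dots,Q_{2n}$ of order $k$, arranged in
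a ring. Join $Q_{2i-1}$ to $Q_{2i}$ by a matching with $k-1$ edges, and join
the remaining vertex of $Q_{2i}$ to the remaining vertex of $Q_{2i+1}$ by an
edge called a \emph{link}. Then $R_n$ is $k$-regular. We use four graphs
derived from it.
\begin{itemize}
\item $H$ is $R_\ell$ with one link $ab$ subdivided by a vertex $o$.
\item $H_0=H-o$. The distance between $a$ and $b$ in $H_0$ is at least $\ell$.
\item $H_2$ is $R_{2\ell}$ with two opposite links subdivided by $o^+$ and
$o^-$. It is a double cover of $H$.
\item $H^*$ is $H_2$ with the vertex $o^-$ suppressed. It has at most
$5\ell^2$ vertices, and its only stubs are the $q-1$ stubs at $o^+$.
\end{itemize}

Let $Z$ be a random $N$-lift of $H$, and $Z_0$ its part over $H_0$. Let $Z_2$
be the lift of $H_2$ that uses on each edge the matching of its image in $H$.
Then $Z_2$ is a double cover of $Z$. Suppressing the vertices of $Z_2$ over
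$o^-$ gives a lift $Z^*$ of $H^*$. Let $W$ be the set of its $N$ vertices over
$o^+$. We regard a walk $\gamma$ in $Z^*$ also as a walk in $Z_2$ and project
it to $Z$, but its length $|\gamma|$ is always measured in $Z^*$.

Choose a prime $p$ with $T^4<p\leq2T^4$, and let $\Omega$ be a vector space
over $\mathbb F_p$ with $k^{4T}\leq|\Omega|\leq pk^{4T}$. Orient each edge $e$
of $Z$ and choose $c_e\in\Omega$ uniformly and independently. Give the two
lifts of $e$ in $Z_2$ the \emph{voltages} $c_e$ and $-c_e$. The voltage of a
walk is the sum of the voltages of its steps, with a change of sign for each
step against the orientation. In particular, each directed edge of $Z^*$ has a
voltage. Let $P$ be the graph on $V(Z^*)\times\Omega$ in which $(x,\omega)$ is
adjacent to $(y,\omega+c)$ whenever $xy$ is an edge of $Z^*$ with voltage $c$.

The voltage of a walk has the form $\sum_en_ec_e$ with integers $n_e$. Call
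the walk \emph{balanced} if every $n_e$ is $0$. The projection of a balanced
walk uses each edge of $Z$ an even number of times. Hence
\begin{equation}\label{parity}
\text{a balanced walk has odd length if and only if it passes over $o^-$ an
odd number of times.}
\end{equation}
Random abelian covers of exponential size appear in \cite{JMOPT}. The use of
linear independence to exclude short odd cycles goes back to Alon \cite{Alon}
and to Alon and Kahale \cite{AK}.

\begin{lem}\label{loss}
The sum of $z^{2|\gamma|}$ over all reduced walks $\gamma$ in $H^*$ is at most
$\ell^{O(1)}$.
\end{lem}

\begin{proof}
Applying the Cauchy--Schwarz inequality along a path to $o^+$ gives
$L+S\succeq|H^*|^{-2}I$. So $\Delta(1/q)\succeq\ell^{-5}I/50$ by
\eqref{values}. On $[1/q,z^2]$ the matrix $\Delta(x)$ changes by
$O(\ell^{-6})$ in norm, and therefore $\Delta(x)\succeq\ell^{-5}I/100$ there.
For $0\leq x<1/q$, the matrix
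\[
\Delta(x)=xL+(1-x)\bigl(I-x(D-I)\bigr)
\]
is positive definite too. Thus $\sum_tx^tA_t=(1-x^2)\Delta(x)^{-1}$ has no
pole in $[0,z^2]$. Its coefficients are nonnegative, so by Pringsheim's
theorem it converges at $z^2$, where its norm is at most $100\ell^5$.
\end{proof}

\begin{lem}\label{lift}
With probability at least $1-\ell^{O(1)}/N$, the following hold.
\begin{itemize}
\item[(a)] On $Z^*$, we have $M\succeq\ell^{-O(1)}I$.
\item[(b)] On the new functions of $Z^*$, we have $L\succeq I/50$.
\item[(c)] On the new functions of $Z_0$, we have $\|A+S/q\|\leq0.95k$.
\end{itemize}
\end{lem}

\begin{proof}
The edges of $H^*$ can be partitioned into cliques with each vertex in exactly
two of them. So $A\succeq-2I$ on $H^*$, and on old functions
\[
M\succeq\bigl(2\sqrt q-2-(q-1)u\bigr)I=(\sqrt q+u-2)I\succeq I/10 .
\]
For new functions, apply Theorem \ref{cgtv} to $3kI-M$, $2kI-L$ and $A+S/q$.
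Substituting free generators replaces each lift by a forest whose components
are universal covers of $H^*$, or of $H_0$ in case (c). It suffices to prove
the three bounds on these trees with some room to spare.

For (a) we follow Haagerup \cite{Haa}. Let $n_j$ be the largest number of
reduced walks of length $j$ from one vertex, so that
$n_j\leq\ell^{O(1)}z^{-2j}$ by Lemma \ref{loss}. Fix an end of the tree. Split
$A_t$ into $t+1$ parts according to the number $j$ of steps taken towards that
end. The $j$th part has row sums at most $n_{t-j}$ and column sums at most
$n_j$. Hence $\|A_t\|\leq(t+1)\ell^{O(1)}z^{-t}$. By \eqref{ihara},
$\Delta(-x)$ has an inverse of norm at most $\ell^{O(1)}$ for $0\leq x\leq u$.
Since $\Delta(0)=I$, continuity gives $M\succeq\ell^{-O(1)}I$.

For (b), the tree is the $k$-regular tree with some pairwise disjoint edges
subdivided once. Let $f_0$ be the restriction of $f$ to the original vertices.
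Then $\langle Lf,f\rangle\geq\frac12(k-2\sqrt q)\|f_0\|^2$ and
$\|f\|^2\leq2\langle Lf,f\rangle+3\|f_0\|^2$. As $k-2\sqrt q>0.17$, this gives
$L\succeq I/40$.

For (c), root the tree and use $2|f(x)f(y)|\leq uf(x)^2+u^{-1}f(y)^2$ for each
child $y$ of $x$. This gives $\pm A+uS\preceq2\sqrt q\,I$. Therefore
$\|A+S/q\|\leq2\sqrt q<0.943k$.
\end{proof}

A \emph{circuit with $m$ segments} is a closed walk in $Z^*$ together with a
division into $m$ consecutive reduced walks, possibly empty, of length at most
$T+1$ each. Suppose that its projection to $Z$ has $t$ steps and traces a
subgraph $\Gamma$ with $e$ edges. The \emph{rank} of the circuit is the rank
of $\Gamma$, and its \emph{surplus} is $t-2e$. The next lemma is a variant of
the path counts in \cite{Bo,MOP}, arranged so that the loss is polynomial for
each segment and each independent cycle.

\begin{lem}\label{count}
There is an event $\mathcal B$, depending only on $Z$, of probability at least
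$1-\ell^{O(1)}/N$, such that the following holds. For each vertex $x$ of $Z^*$
and all integers $1\leq m\leq T^2$ and $s,j\geq0$,
\[
\E\Bigl[1_{\mathcal B}\sum_\gamma z^{|\gamma|}\Bigr]
\leq\ell^{O(m+s)}N^{-s}\,2^{-j/16},
\]
where $\gamma$ runs over the balanced circuits from $x$ with $m$ segments,
rank at least $s$ and surplus at least $j$.
\end{lem}

\begin{proof}
The projections to $Z$ have at most $E=4T^3$ steps. Consider a graph with $v$
vertices and $e\leq E$ edges, together with a homomorphism to $H$. The
expected number of its embeddings in $Z$ over this homomorphism is at most
\begin{equation}\label{embed}
N^{v}(N-e)^{-e}\leq2N^{v-e}.
\end{equation}
If the image of one vertex is prescribed, the bound is divided by $N$.

Put $r_0=\lceil16\log_q(4E)\rceil$. Let $\mathcal B$ be the event that every
connected subgraph of $Z$ with at most $3r_0$ edges has rank at most $1$. A
minimal counterexample has rank $2$ and is a subdivision of a multigraph with
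at most three edges. There are at most $\ell^{O(1)}k^{3r_0}=\ell^{O(1)}$
choices for its shape and its homomorphism to $H$. So \eqref{embed} gives the
stated probability.

In a connected graph of rank at most $1$, at most two reduced walks have a
given length, start and end. On $\mathcal B$, the same is then true in $Z$ for
lengths at most $r_0$. Cut a longer walk into pieces of length at most $r_0$.
We see that in a connected subgraph $\Gamma$ of $Z$ with at most $E$ edges,
the number $n_r$ of reduced walks of length $r$ from a given vertex is at most
$(4E)^{1+r/r_0}\leq4Eq^{r/16}$. Since $\sqrt z\,q^{1/8}<0.93$, it follows that
\begin{equation}\label{stretch}
\sum_{r\geq0}n_r\,z^{r/2}\,2^{r/16}\leq\ell^{O(1)}.
\end{equation}

Give the two edges of $H_2$ at $o^-$ the weight $\sqrt z$ and all other edges
the weight $z$. Lift these weights to $Z_2$, and let the weight of a walk be
the product over its steps. A circuit $\gamma$ then has weight $z^{|\gamma|}$,
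and no step has weight more than $\sqrt z$. By Lemma \ref{loss}, the squared
weights of all reduced walks in $H_2$ have sum at most $\ell^{O(1)}$.

Now take a balanced circuit of rank exactly $s$, with trace $\Gamma$. The
\emph{nodes} of $\Gamma$ are its vertices of degree at least $3$ and the
images of the ends of the segments. Every leaf of $\Gamma$ is an end of a
segment, so at most $2s+m$ vertices have degree at least $3$. The nodes
therefore cut $\Gamma$ into $K\leq3s+2m$ \emph{arcs}, where also $K\leq E$.
Each segment is a sequence of complete traversals of arcs, and each arc is
traversed at least twice. We describe the circuit by the following data.
\begin{enumerate}
\item The number $K$ and the two end nodes of each arc. There are
$\ell^{O(K+1)}$ choices.
\item The projection of each arc to $H$. The first two traversals of an arc
together have weight at most the sum of the squared weights of the two lifts
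of this projection to $H_2$. Summing over the projections contributes
$\ell^{O(K)}$.
\item The embedding of $\Gamma$ in $Z$. By \eqref{embed}, the expected number
of choices is at most $2N^{-s}$.
\item The list, in order, of the first and second traversals of the arcs and
of the $m$ ends of segments. There are at most $(2K+1)^{2K+m}$ lists.
\item The reduced walk in $\Gamma$ that precedes each entry of this list.
These $2K+m$ walks may be empty, and their total length is the surplus. On
$\mathcal B$, they contribute at most $\ell^{O(K+m)}2^{-j/16}$ by
\eqref{stretch}, whatever the embedding.
\end{enumerate}
The data determine the projection of the circuit, and hence the circuit.
Multiplying gives the required bound for rank exactly $s$. For $B$ large, the
sum over the higher ranks is geometric.
\end{proof}

For $w\in W$, let $\ev(w)$ and $\od(w)$ be the sums of $u^{|\gamma|}$ over the
balanced reduced closed walks $\gamma$ from $w$ with $1\leq|\gamma|\leq T$ and
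$|\gamma|$ even and odd, respectively. Let $\beta(w)$ be the sum of
$u^{|\gamma|+|\gamma'|}$ over the ordered pairs of distinct reduced walks from
$w$, of length at most $T$ and with a common end, such that
$\gamma(\gamma')^{-1}$ is balanced.

\begin{lem}\label{cycles}
With probability at least $1-O(1/\ell)$,
\[
\sum_{w\in W}\ev(w)\leq\frac{\ell^{O(1)}}{N},\qquad
\max_{w\in W}\beta(w)\leq\frac{\ell^{O(1)}}{\sqrt N},\qquad
\min_{w\in W}\od(w)\geq\frac{\ell^{-4}}{N}.
\]
\end{lem}

\begin{proof}
Let $\gamma$ be a nonempty balanced reduced closed walk whose trace has rank
at most $1$. Its projection follows a path, goes $i\geq1$ times around a cycle
$\mathcal C$ of $Z$, and returns along the path. If $\mathcal C$ lifted to a
closed walk in $Z_2$, every turn would use the same lift, and the edges of
$\mathcal C$ would have $n_e=\pm i\neq0$. So $\mathcal C$ has an odd number of
vertices over $o$. This implies that $|\mathcal C|\geq2\ell$ and, since
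$\gamma$ is closed, that $i$ is even. Each pair of turns passes over $o^-$ an
odd number of times, and the path contributes an even number of such passages.
By \eqref{parity}, $|\gamma|\equiv i/2\pmod2$.

A walk counted by $\ev(w)$ thus has rank at least $2$, or has $i\geq4$ and
surplus at least $4\ell$. Lemma \ref{count} gives
\[
\E[1_{\mathcal B}\ev(w)]\leq\ell^{O(1)}(N^{-2}+2^{-\ell/4})
\leq\ell^{O(1)}N^{-2}.
\]
The square $\beta(w)^2$ is a sum over balanced circuits with four segments.
Each half of such a circuit becomes a nonempty balanced reduced closed walk
after cancellation. If the circuit has rank at most $1$, then each half goes
at least twice around the same cycle $\mathcal C$, and the surplus is again at
least $4\ell$. So $\E[1_{\mathcal B}\beta(w)^2]\leq\ell^{O(1)}N^{-2}$. Sum
over $w$ and apply Markov's inequality to obtain the first two bounds.

For the third, assume Lemma \ref{lift}(c). Let $\bar w$ be the image of $w$ in
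$Z$, with neighbours $x$ over $a$ and $y$ over $b$. If $\eta$ is a reduced
walk from $y$ to $x$ in $Z_0$, go twice around the closed walk
$\bar w\,\eta\,\bar w$. This lifts to a reduced closed walk from $w$ in $Z^*$
of odd length $2|\eta|+3$. The second turn uses the other lift of each edge of
the first, so this walk is balanced. Hence
\[
\od(w)\geq u^3\sum_{2|\eta|+3\leq T}q^{-|\eta|}.
\]
By Lemma \ref{loss}, dropping the restriction on $|\eta|$ changes the sum
negligibly. By \eqref{ihara} and \eqref{values}, the complete sum is
$(q-1/q)(L+\kappa S)^{-1}(y,x)$, computed in $Z_0$.

We split this inverse into its old and new parts. Let $\rho\geq1/|H|$ be the
effective conductance between $a$ and $b$ in $H_0$. These are the only
vertices of $H_0$ with stubs, and each has one. Taking the Schur complement
onto $\{a,b\}$ shows that the old part of the $(y,x)$ entry is
\[
\frac1N\cdot\frac{\rho}{\kappa(\kappa+2\rho)}\geq\frac{1}{3\ell^2N}.
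\]
For the new part, write $(L+\kappa S)^{-1}=\sum_jk^{-j-1}(A+S/q)^j$. The terms
with $j<\ell$ have no entries between the fibres over $b$ and $a$. The others
contribute $O(0.95^\ell)$ by Lemma \ref{lift}(c). Therefore
$\od(w)\geq u^3/(4\ell^2N)\geq\ell^{-4}/N$.
\end{proof}

The graph $P$ has large positive eigenvalues, so the series
$\sum_t(-u)^tA_t$ need not converge on it. The next lemma shows that a
truncation of this series nevertheless approximates the inverse of $M$.

\begin{lem}\label{green}
With probability at least $1-O(1/\ell)$, the following hold for $P$.
\begin{itemize}
\item[(a)] Every closed walk of length at most $2T$ projects to a balanced
walk in $Z^*$.
\item[(b)] The matrix $M$ is positive definite, and $G=M^{-1}$ has norm at
most $\ell^{O(1)}$.
\item[(c)] If $F=\sum_{t=0}^T(-u)^tA_t$, then $\|(G-\alpha F)e_y\|$ is
negligible for every vertex $y$.
\end{itemize}
\end{lem}

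\begin{proof}
There are at most $2|Z^*|k^{2T}$ walks of length at most $2T$ in $Z^*$. One
that is not balanced has voltage $0$ with probability
$1/|\Omega|\leq k^{-4T}$, since its coefficients $n_e$ are smaller than $p$ in
absolute value. This proves (a).

The functions on $P$ decompose according to the characters $\xi$ of $\Omega$.
On the $\xi$-part, $A_t$ acts as the Hermitian matrix $A_t(\xi)$ that counts
reduced walks in $Z^*$, each weighted by the value of $\xi$ on its voltage.
Let $\xi\neq1$, $t\leq T+1$ and $m=T^2$, which is even. The $\xi(c_e)$ are
independent uniform $p$th roots of unity, and $p>4T^3$. So the expectation of
$\tr A_t(\xi)^m$ over the voltages is the number of balanced circuits with $m$
segments of length $t$. Lemma \ref{count} gives an absolute constant $C_1$
with
\[
\E\bigl[1_{\mathcal B}\,(z^t\|A_t(\xi)\|)^m\bigr]\leq|Z^*|\,\ell^{C_1m}.
\]
The probability that $\mathcal B$ holds and $z^t\|A_t(\xi)\|>2\ell^{C_1}$ is
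thus at most $|Z^*|2^{-T^2}$. As $\log|\Omega|=O(T\log\ell)$, we may take a
union bound over all $\xi\neq1$ and $t\leq T+1$.

On each nontrivial part, \eqref{ihara} now shows that for $0\leq x\leq u$
\[
\Bigl\|\Delta(-x)\sum_{t=0}^T(-x)^tA_t-(1-x^2)I\Bigr\|
\leq\ell^{O(1)}e^{-\ell/2}.
\]
So $\Delta(-x)$ is invertible there, and hence positive definite by
continuity. Moreover $\|G\|\leq\ell^{O(1)}$ and
$\|G-\alpha F\|\leq\ell^{O(1)}e^{-\ell/2}$ on these parts.

On the trivial part, $M$ acts as it does on $Z^*$, so Lemma \ref{lift}(a)
completes the proof of (b). On this part $\|G-\alpha F\|=O(k^T)$, while the
component of $e_y$ has norm $|\Omega|^{-1/2}\leq k^{-2T}$. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{main}}

Take $\ell\geq g$, and fix a choice of $Z$ and of the voltages for which the
conclusions of Lemmas \ref{lift}, \ref{cycles} and \ref{green} hold. We shall
apply Lemma \ref{glue} to a component of $P$.

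An odd closed walk of length at most $2T$ in $P$ is balanced. By
\eqref{parity}, its image in $H^*$ crosses one of the links an odd number of
times. It therefore goes around the ring and has length at least $2\ell$.
Hence $\oddg(P)>g$. A cycle of $P$ lying over a triangle of $H^*$ is not
balanced, so it is longer than $2T$. Thus each component of $P$ covers $H^*$
more than three times and has at least three stubs.

The stubs of $P$ lie at the vertices $y$ over $W$, and there are $q-1$ at each
of them. If $y$ lies over $w$, Lemma \ref{green} gives
\begin{equation}\label{diag}
G(y,y)=\alpha\bigl(1+\ev(w)-\od(w)\bigr)+O(N^{-5}).
\end{equation}
If $\od(w)$ exceeded $\ev(w)$ by a good margin for every $w$, we could take
$v_y=u$. Lemma \ref{cycles} gives this only on average. We correct for this by
a small perturbation of $v$ which spreads $\ev$ evenly over $W$.

Let $\mathcal Q(w,w')$ be the sum of $q^{-|\gamma|}$ over all reduced walks
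$\gamma$ from $w$ to $w'$ in $Z^*$. The matrix $\mathcal Q$ is the $W\times W$
submatrix of $(q-1/q)(L+\kappa S)^{-1}$. Since
$(L+\kappa S)\one=\kappa(q-1)\one_W$, the symmetric matrix
\[
\mathcal L=\frac{q-1}{q+1}\,\mathcal Q
\]
has row sums $1$. On new functions we have
$L+\kappa S\succeq I/50+\kappa S$ by Lemma \ref{lift}(b). So the eigenvalues
of $\mathcal L$ on $\one^\perp$ are at most
\[
\frac{\kappa(q-1)}{\kappa(q-1)+1/50}\leq1-\frac1{51q}.
\]
Put $\theta=q(q+1)/(q-1)^2$. This number equals both $(q+1)\alpha^2$ and the
derivative of $v/(1-v^2)$ at $v=u$. Let $\overline{\ev}$ be the mean of $\ev$
on $W$, and let $h\perp\one$ be the solution of
\begin{equation}\label{poisson}
\theta(I-\mathcal L)h=\alpha(\ev-\overline{\ev}\,\one).
\end{equation}
By Lemma \ref{cycles},
\[
\overline{\ev}\leq\ell^{O(1)}N^{-2},\qquad
\|h\|_\infty\leq\|h\|_2\leq\ell^{O(1)}N^{-1}.
\]
Regard $h$ also as a function on the vertices of $P$ over $W$, and set
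\[
v_y=u+h(y),\qquad \lambda=2\sqrt q-N^{-3/2}.
\]
The matrix of Lemma \ref{glue} is then $M'=M-V$, where
$V=N^{-3/2}I+(q-1)\sum_yh(y)e_ye_y^{\top}$ has norm at most $\ell^{O(1)}/N$.
For $B$ large, Lemma \ref{green}(b) shows that $M'$ is positive definite and
that $(M')^{-1}=G+GVG+O(\|G\|^3\|V\|^2)$. Therefore
\begin{equation}\label{pert}
(M')^{-1}(y,y)=G(y,y)+(q-1)\sum_{y'}G(y,y')^2h(y')
+O\bigl(\ell^{O(1)}N^{-3/2}\bigr).
\end{equation}

By Lemma \ref{green}(c), we may replace $G$ by $\alpha F$ in the last sum. The
number $F(y,y')^2$ is a signed sum over pairs of reduced walks from $y$ to
$y'$. The pairs of equal walks contribute $(\mathcal Qh)(w)$ to
$\sum_{y'}F(y,y')^2h(y')$, apart from a tail that is negligible by Lemma
\ref{loss}. By Lemma \ref{green}(a), the pairs of distinct walks contribute at
most $\beta(w)\|h\|_\infty\leq\ell^{O(1)}N^{-3/2}$ in absolute value. Since
$(q-1)\alpha^2\mathcal Q=\theta\mathcal L$, relations \eqref{diag} and
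\eqref{pert} become
\[
(M')^{-1}(y,y)=\alpha\bigl(1+\ev(w)-\od(w)\bigr)+\theta(\mathcal Lh)(w)
+O\bigl(\ell^{O(1)}N^{-3/2}\bigr).
\]
Also $v_y/(1-v_y^2)=\alpha+\theta h(w)+O(\|h\|_\infty^2)$. Subtracting, and
using \eqref{poisson} and Lemma \ref{cycles}, we obtain
\begin{align*}
(M')^{-1}(y,y)-\frac{v_y}{1-v_y^2}
&=\alpha\bigl(\overline{\ev}-\od(w)\bigr)+O\bigl(\ell^{O(1)}N^{-3/2}\bigr)\\
&\leq-\ell^{-5}N^{-1}+\ell^{O(1)}N^{-3/2}.
\end{align*}
The implied constants do not depend on $B$, so we can fix $B$ large enough to
make the right side negative.

Lemma \ref{glue}, with $\delta=\frac12N^{-3/2}$, now gives arbitrarily large
connected $k$-regular graphs $X$ with $\oddg(X)>g$ and
\[
\mu_1(X)\geq-2\sqrt q+\tfrac12\ell^{-3B/2}.
\]
We required only that $\ell$ be even and at least as large as $k$, $g$ and an
absolute constant. Since $kg\geq3$, we can take $\ell\leq(kg)^{O(1)}$, and the
theorem follows. \qed

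\section{Consequences for the analogue of Serre's theorem}

Let $g(\epsilon,k)$ be the least positive integer $g$ for which there is a
$c>0$ such that every $k$-regular graph $X$ with $\oddg(X)>g$ has at least
$c|X|$ eigenvalues in $(-\infty,-(2-\epsilon)\sqrt{k-1}\,]$. The upper bound
in the next result is essentially that of \cite{Fri,Mohar,Nilli}, and we
recall its short proof.

\begin{cor}\label{order}
There is an absolute constant $a>0$ such that, for all $k\geq3$ and
$0<\epsilon<1$,
\[
k^{-1}\epsilon^{-a}\leq g(\epsilon,k)\leq2\pi\,\epsilon^{-1/2}.
\]
In particular, $\log g(\epsilon,k)=\Theta(\log(1/\epsilon))$ as
$\epsilon\to0$, for each fixed $k$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $g=g(\epsilon,k)$. The resulting graphs must
have an eigenvalue at most $-(2-\epsilon)\sqrt q$, so
$(kg)^{-C}\leq\epsilon\sqrt q$. This gives the lower bound with $a=1/(C+1)$.

For the upper bound, let $r$ be the least integer with
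$r+2\geq\pi/\sqrt\epsilon$, so that $2r+1<2\pi/\sqrt\epsilon$. Suppose that
$\oddg(X)>2r+1$. Then each ball of radius $r$ in $X$ induces a bipartite
graph. Its spectral radius is at least that of a ball of radius $r$ in the
$k$-regular tree, which is at least
$2\sqrt q\cos(\pi/(r+2))\geq(2-\epsilon)\sqrt q$. There are at least
$|X|/k^{2r+2}$ such balls that are pairwise disjoint and nonadjacent. The
result follows by interlacing.
\end{proof}

The lower bound remains true if we ask for a single eigenvalue instead of a
positive proportion, and consider only large connected graphs. So it also
shows that the convergence in Li's theorem \cite{Li} is no faster than
polynomial. The limits themselves were determined by Alon and Wei \cite{AW}.

We know of no earlier construction in which $\mu_1+2\sqrt{k-1}$ is positive
and better than exponentially small in the oddgirth. Placing each vertex on an
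odd cycle of length $g$ in an otherwise tree-like graph gives a margin of the
order of $(k-1)^{-g/2}$. Ramanujan graphs \cite{LPS,HMY} have so far given
margins that are at best a negative power of the order, and these too are
exponentially small in $g$. Indeed, suppose that $\mu_1(X)\geq-2\sqrt q$ and
$\oddg(X)>2r+1$. The balls $B_j$ about a vertex are bipartite for $j\leq r$,
so their average degree is at most $2\sqrt q$. Hence
$k|B_{j-1}|\leq2\sqrt q\,|B_j|$, and $|X|\geq(k/2\sqrt q)^r$.

We have not determined the exponent of $g(\epsilon,k)$. Our value of $C$ is
far larger than the value $2$ allowed by Corollary \ref{order}, and we do not
know whether the factor $k^{-1}$ in that corollary can be removed. Nor does
our construction improve the estimates for the constant in Serre's original
theorem, since the odd cycles that raise the least eigenvalue also push the
top of the spectrum outwards. Whether that constant is polynomial in
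$\epsilon$, or as small as the bound $\exp(-O(\epsilon^{-1/2}\log k))$ of
\cite{Fri,Nilli} permits, remains open.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Explicit Ramsey graphs and orthonormal labelings,
{\em Electron. J. Combin.}, {\bf 1} (1994), R12.

\bibitem{AK} N. Alon and N. Kahale, Approximating the independence number via
the $\vartheta$-function, {\em Math. Programming}, {\bf 80} (1998), 253--264.

\bibitem{AW} N. Alon and F. Wei, The limit points of the top and bottom
eigenvalues of regular graphs, arXiv:2304.01281.

\bibitem{AAS} B. L. Al'tshuler, A. G. Aronov and B. Z. Spivak, The
Aharonov--Bohm effect in disordered conductors, {\em JETP Lett.}, {\bf 33}
(1981), 94--97.

\bibitem{Ao} K. Aomoto, Point spectrum on a quasi homogeneous tree,
{\em Pacific J. Math.}, {\bf 147} (1991), 231--242.

\bibitem{Bo} C. Bordenave, A new proof of Friedman's second eigenvalue theorem
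and its extension to random lifts, {\em Ann. Sci. \'Ec. Norm. Sup\'er.},
{\bf 53} (2020), 1393--1439.

\bibitem{BC} C. Bordenave and B. Collins, Eigenvalues of random lifts and
polynomials of random permutation matrices, {\em Ann. of Math.}, {\bf 190}
(2019), 811--875.

\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, A
new approach to strong convergence, arXiv:2405.16026.

\bibitem{Ci} S. M. Cioab\u{a}, On the extreme eigenvalues of regular graphs,
{\em J. Combin. Theory Ser. B}, {\bf 96} (2006), 367--373.

\bibitem{Fri} J. Friedman, Some geometric aspects of graphs and their
eigenfunctions, {\em Duke Math. J.}, {\bf 69} (1993), 487--525.

\bibitem{Haa} U. Haagerup, An example of a non nuclear $C^*$-algebra, which
has the metric approximation property, {\em Invent. Math.}, {\bf 50} (1979),
279--293.

\bibitem{HMY} J. Huang, T. McKenzie and H.-T. Yau, Ramanujan property and edge
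universality of random regular graphs, arXiv:2412.20263.

\bibitem{JMOPT} F. G. Jeronimo, T. Mittal, R. O'Donnell, P. Paredes and
M. Tulsiani, Explicit abelian lifts and quantum LDPC codes, {\em Proceedings
of ITCS} (2022).

\bibitem{Li} W.-C. W. Li (with an appendix by J.-P. Serre), On negative
eigenvalues of regular graphs, {\em C. R. Acad. Sci. Paris S\'er. I},
{\bf 333} (2001), 907--912.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, Ramanujan graphs,
{\em Combinatorica}, {\bf 8} (1988), 261--277.

\bibitem{MOP} S. Mohanty, R. O'Donnell and P. Paredes, Explicit near-Ramanujan
graphs of every degree, {\em Proceedings of STOC} (2020), 510--523.

\bibitem{Mohar} B. Mohar, A strengthening and a multipartite generalization of
the Alon--Boppana--Serre theorem, {\em Proc. Amer. Math. Soc.}, {\bf 138}
(2010), 3899--3909.

\bibitem{Nilli} A. Nilli, Tight estimates for eigenvalues of regular graphs,
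{\em Electron. J. Combin.}, {\bf 11} (2004), N9.

\bibitem{Wo} N. C. Wormald, Models of random regular graphs, {\em Surveys in
Combinatorics, 1999}, Cambridge University Press (1999), 239--298.

\end{thebibliography}
\end{document}
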